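\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{An elementary proof of subsequential tightness for the maximum of
two dimensional Ginzburg-Landau fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wu and Zeitouni that
the centered maximum of a uniformly convex planar Ginzburg-Landau field is
tight along a subsequence. The only tool is a four functions version of the
Pr\'ekopa-Leindler inequality.
\end{abstract}

\section{Introduction}

Fix an even function $V\in C^{2}(\R)$ and constants $c_-,c_+$ such that
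\begin{equation}
0<c_{-}\leq V''(x)\leq c_{+}<\infty ,\qquad x\in \R.  \label{ell}
\end{equation}
Let $D_{N}=[-N,N]^{2}\cap \Z^{2}$. The Ginzburg-Landau field on $D_N$ with
zero boundary condition is the random function $\phi$ that vanishes outside
$(-N,N)^2$ and whose remaining values have a joint density proportional to
\[
\exp \Big[-\sum_{x\in D_N}\sum_{i=1}^{2}V\big(\phi (x+e_{i})-\phi (x)\big)\Big],
\]
where $e_1,e_2$ are the coordinate vectors. We write
$M_{N}=\max_{x\in D_{N}}\phi (x)$, and note that $M_N\geq0$.

For quadratic $V$, tightness of $M_N-\E M_N$ along a subsequence was proved in
\cite{BDeZ} by the method of Dekking and Host \cite{DH}. Full tightness
\cite{BZ} and convergence in law \cite{BDZ} came later. For general $V$,
Belius and Wu \cite{BW} found the leading order of $M_N$, and Wu and Zeitouni
\cite{WZ} proved subsequential tightness. Their proof combines the
Dekking-Host method with Miller's approximate harmonic coupling \cite{Mi}, the
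law of large numbers and sharp tail bound of \cite{BW}, and a chaining
argument. When $V''$ is also Lipschitz, Schweiger, Wu and Zeitouni \cite{SWZ}
obtained tightness of the whole sequence around an explicit centering, using
Miller's coupling, quantitative homogenization and barrier estimates.

This note gives a direct proof of the result of \cite{WZ}, in the following
form.

\begin{theorem}
\label{main} There is a constant $C=C(c_-,c_+)$ such that for all $n\geq 1$,
\begin{equation}
\frac{1}{n}\sum_{k=1}^{n}\E\left\vert M_{2^{k}}-\E M_{2^{k}}\right\vert \leq C.
\label{avg}
\end{equation}
In particular, for each $\varepsilon \in (0,1)$ there is a deterministic set
of integers $k$, of lower density at least $1-\varepsilon$, along which
$M_{2^{k}}-\E M_{2^{k}}$ is tight.
\end{theorem}

The idea is as follows. Take a configuration in a large box that stays below a
level $t$, and a configuration in a small box that exceeds $t$. With the help
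of a cutoff function, exchange a patch of the second for a patch of the first.
The energy cost is typically bounded, and the four functions inequality shows
that no entropy is lost. There are many places in the large box where the
patch can be planted, and different places give disjoint events. Hence the two
original events cannot both be likely.

None of the results on the field quoted above is used. The only estimate that
we do not prove is the logarithmic upper bound on the Green function of simple
random walk. Unlike \cite{SWZ}, the argument does not identify the centering
or treat the whole sequence.

Playing a comparison of two scales against the bound $M_N=O(\log N)$ is the
idea of \cite{DH,BDeZ}, and placing the small boxes along one side of the
large box comes from \cite{WZ}. A different way of exchanging parts of two
surfaces is Sheffield's cluster swapping \cite{Sh}. The two lemmas of Section
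\ref{sec:prelim} are essentially known, and are credited there.

\section{Preliminaries}
\label{sec:prelim}

We normalize $V(0)=0$. The letter $C$ denotes constants that depend only on
$c_-,c_+$ and may change from line to line. For a finitely supported
$\phi :\Z^{2}\to \R$, set
\[
H(\phi )=\sum_{e}V(\nabla \phi (e)),\qquad
\Vert \nabla \phi \Vert ^{2}=\sum_{e}(\nabla \phi (e))^{2},
\]
where $e=(x,y)$ runs over the edges of $\Z^2$, each with a fixed orientation,
and $\nabla\phi(e)=\phi(y)-\phi(x)$. Note that
$H(\phi)\geq \frac{c_-}{2}\Vert\nabla\phi\Vert^2$. For finite
$U\subset \Z^{2}$, let $\Omega _{U}\cong\R^U$ be the space of functions that
vanish outside $U$. Let $\PP_{U}$ be the probability measure on $\Omega_U$
with density proportional to $e^{-H}$, and $\E_U$ its expectation. After a
translation, $M_N$ is the maximum of $\phi$ over $\Z^2$ under $\PP_{U_N}$,
where
\[
U_{N}=\{1,\ldots ,2N-1\}^{2}.
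\]
Since $V$ is even, $\PP_{U_N}$ is invariant under the eight symmetries of this
square.

\subsection{The four functions inequality}

For constant $\lambda$, the next lemma is an inequality of Cordero-Erausquin
and Maurey \cite{CM}. We need $\lambda$ to vary with the coordinate, as is
allowed in the discrete version in \cite{HKS}. The proof is the usual
transport proof of the Pr\'ekopa-Leindler inequality; see \cite{MMR} for more
on this approach to four functions theorems.

\begin{lemma}
\label{four} Let $\lambda \in [0,1]^{d}$, and let
$f_{1},\ldots ,f_{4}:\R^{d}\to [0,\infty )$ be Borel functions bounded by
$ae^{-b|x|^{2}}$ for some $a,b>0$. Suppose that for all $x,y\in\R^d$,
\[
f_{1}(x)f_{2}(y)\leq f_{3}\big(x+\lambda (y-x)\big)\,f_{4}\big(y-\lambda (y-x)\big),
\]
where $\lambda$ multiplies coordinatewise. Then
$\int f_{1}\int f_{2}\leq \int f_{3}\int f_{4}$.
\end{lemma}

\begin{proof}
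Let $d=1$ and $m_{i}=\int f_{i}$. We may assume that $m_{1}m_{2}>0$. Let
$x(u),y(u)$, $0<u<1$, be the quantile functions of the densities
$f_{1}/m_{1},f_{2}/m_{2}$. They are increasing, and almost everywhere they are
differentiable with $f_{1}(x)x'=m_{1}$ and $f_{2}(y)y'=m_{2}$. The functions
$z=x+\lambda (y-x)$ and $\tilde{z}=y-\lambda (y-x)$ are also increasing, and
\[
z'\tilde{z}'=x'y'+\lambda (1-\lambda )(x'-y')^{2}\geq x'y'.
\]
Thus $f_3(z)z'\,f_4(\tilde z)\tilde z'\geq m_1m_2$ almost everywhere. By a
change of variables and the Cauchy-Schwarz inequality,
\[
m_{3}m_{4}\geq \int_{0}^{1}f_{3}(z)z'\,du\int_{0}^{1}f_{4}(\tilde{z})\tilde{z}'\,du
\geq m_{1}m_{2}.
\]
For $d>1$, apply this in the first coordinate, with the other coordinates of
$x$ and $y$ fixed. It shows that the four functions $\int f_{i}\,dx_{1}$
satisfy the hypothesis in dimension $d-1$, and we conclude by induction.
\end{proof}

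\subsection{Exponential moments}

The following bounds are a form of the Brascamp-Lieb inequality \cite{BL}. We
deduce them from Lemma \ref{four} by the argument of \cite{Ma,BoL}.

\begin{lemma}
\label{subg} Let $\ell$ be a linear functional on $\Omega _{U}$ with
$|\ell (\phi )|\leq \Vert \nabla \phi \Vert$ for all $\phi$. Then
\[
\E_{U}e^{a\ell }\leq e^{a^{2}/(2c_{-})}\quad (a\in\R),\qquad
\E_{U}e^{c_{-}\ell ^{2}/4}\leq \sqrt{2}.
\]
\end{lemma}

\begin{proof}
By \eqref{ell},
\[
H(\phi )+H(\psi )-2H\Big(\frac{\phi +\psi }{2}\Big)\geq
\frac{c_{-}}{4}\Vert \nabla (\phi -\psi )\Vert ^{2}\geq
a\ell (\phi )-a\ell (\psi )-\frac{a^{2}}{c_{-}}.
\]
Apply Lemma \ref{four} with $\lambda \equiv 1/2$, $f_{1}=e^{-H+a\ell }$,
$f_{2}=e^{-H-a\ell }$ and $f_{3}=f_{4}=e^{-H+a^{2}/(2c_{-})}$. This gives
$\E_{U}e^{a\ell }\,\E_{U}e^{-a\ell }\leq e^{a^{2}/c_{-}}$, and the two factors
are equal because $H$ is even. For the second bound, take $a=Z\sqrt{c_{-}/2}$
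in the first and average over a standard normal $Z$.
\end{proof}

The Green function $G$ of the Dirichlet Laplacian on $U_N$ satisfies
$G(x,x)\leq C\log (2N)$, see \cite[Section 1.6]{La}. By the Cauchy-Schwarz
inequality, $\phi (x)^{2}\leq G(x,x)\Vert \nabla \phi \Vert ^{2}$ for
$\phi\in\Omega_{U_N}$, so Lemma \ref{subg} gives
$\E_{U_N}e^{\phi (x)}\leq (2N)^{C}$. A union bound now yields
$A=A(c_-)>0$ such that
\begin{equation}
\PP(M_{2^{k}}>t)\leq e^{Ak-t},\qquad k\geq 1,\ t\geq 0.  \label{tail}
\end{equation}

\section{The two-scale inequality and proof of Theorem \ref{main}}

Let $\HH=\{x\in \Z^{2}:x_{2}\geq 1\}$. For an integer $r\geq 1$, define
\[
R_{r}=\{r,\ldots ,2r\}\times \{1,\ldots ,2r\},\qquad
B_{r}=\{1,\ldots ,3r-1\}^{2},
\]
so that $R_r\subset B_r\subset\HH$, see Figure \ref{fig}. For
$B\subset\Z^2$ and $t\geq0$, let
\[
\mathcal{E}_{t}(B)=\big\{\phi :\ \max_{B}\phi >t,\ \ \phi \leq t\text{ outside }B\big\}.
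\]
Disjoint sets $B$ give disjoint events. The next lemma, which we prove in
Section \ref{sec:plant}, says that a high point of one field can be planted in
another.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\foreach \r in {1,0.5,0.25,0.125}
  \draw[fill=gray!25] (\r,0) rectangle ({2*\r},{2*\r});
\draw (0,0) rectangle (4,4);
\draw[dashed] (0,0) -- (2,2);
\node at (3,3) {$U_N$};
\node at (1.5,0.6) {$R_{N/2}$};
\begin{scope}[xshift=5.2cm]
\draw (0,0) rectangle (4.8,4.8);
\foreach \j in {0,1,2,3}{
  \draw ({1.2*\j},0) rectangle ({1.2*\j+0.9},0.9);
  \draw[fill=gray!25] ({1.2*\j+0.3},0) rectangle ({1.2*\j+0.6},0.6);
}
\node at (3.7,3.8) {$U_L$};
\node at (0.45,1.15) {$B_r$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Left: the rectangles $R_r$ cover one eighth of $U_N$. Right: the
places in $U_L$ where $R_r$ can be planted (not to the same scale).}
\label{fig}
\end{figure}

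\begin{lemma}
\label{plant} There is $\gamma =\gamma (c_{-},c_{+})\in (0,1)$ with the
following property. If $U,U'$ are finite subsets of $\HH$ that both contain
$B_r$, then for all $t\geq 0$,
\[
\PP_{U}\big(\max_{\Z^2} \phi \leq t\big)\;\PP_{U'}\big(\max_{R_{r}}\phi >t\big)
\leq 2\,\PP_{U}\big(\mathcal{E}_{t}(B_{r})\big)^{\gamma }.
\]
\end{lemma}

Counting the possible places gives a comparison of two scales.

\begin{lemma}
\label{two} If $2\leq N\leq L$ are powers of $2$ and $t\geq 0$, then
\[
\PP(M_{N}>t)\,\PP(M_{L}\leq t)\leq C(N/L)^{\gamma }.
\]
\end{lemma}

\begin{proof}
Let $r\in \{1,2,4,\ldots ,N/2\}$, so that $B_{r}\subset U_{N}$. The boxes
$B_{r}+4rje_{1}$, $0\leq j<L/(2r)$, are disjoint and contained in $U_{L}$.
Hence for some such $j$,
\[
\PP_{U_{L}}\big(\mathcal{E}_{t}(B_{r}+4rje_{1})\big)\leq 2r/L.
\]
Lemma \ref{plant} with $U=U_{L}-4rje_{1}$ and $U'=U_{N}$ then gives
\begin{equation}
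\PP(M_{L}\leq t)\;\PP_{U_{N}}\big(\max_{R_{r}}\phi >t\big)\leq 2(2r/L)^{\gamma }.
\label{patch}
\end{equation}
The rectangles $R_{1},R_{2},R_4,\ldots ,R_{N/2}$ cover the triangle
$\{1\leq x_{2}\leq x_{1}\leq N\}$, whose images under the symmetries of the
square cover $U_{N}$. Therefore
$\PP(M_{N}>t)\leq 8\sum_{r}\PP_{U_{N}}(\max_{R_{r}}\phi >t)$. It remains to
sum \eqref{patch}, which is a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\rho _{k}(t)=\PP(M_{2^{k}}>t)\,\PP(M_{2^{k}}\leq t)$. By Lemma \ref{two},
\[
\rho _{j}(t)\rho _{k}(t)\leq C2^{-\gamma |j-k|},\qquad j,k\geq1,\ t\geq0.
\]
Given $n$ and $t$, choose $j\leq n$ for which $\rho _{j}(t)$ is largest. Then
\begin{equation}
\sum_{k=1}^{n}\rho _{k}(t)\leq \sum_{k=1}^{n}\sqrt{\rho _{j}(t)\rho _{k}(t)}\leq C.
\label{sum}
\end{equation}
If $M_{2^{k}}^{\ast }$ is an independent copy of $M_{2^{k}}$, Jensen's
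inequality gives
\[
\E|M_{2^{k}}-\E M_{2^{k}}|\leq \E|M_{2^{k}}-M_{2^{k}}^{\ast }|
=2\int_{0}^{\infty }\rho _{k}(t)\,dt.
\]
Sum over $k\leq n$, using \eqref{sum} for $t\leq An$ and \eqref{tail} for
$t>An$, to get
\[
\sum_{k=1}^{n}\E|M_{2^{k}}-\E M_{2^{k}}|\leq
CAn+2n\int_{An}^{\infty }e^{An-t}\,dt=(CA+2)n.
\]
This is \eqref{avg}. With $C$ as in \eqref{avg}, the set of $k$ such that
$\E|M_{2^{k}}-\E M_{2^{k}}|\leq C/\varepsilon$ has lower density at least
$1-\varepsilon$. Along this set, tightness follows from Markov's inequality.
\end{proof}

\section{Proof of Lemma \ref{plant}}
\label{sec:plant}

Fix $r$ and let $\Lambda =\{0,\ldots ,3r\}^{2}$. We measure the cost of an
exchange in terms of the row sums of the field. Define
\[
S\phi (x)=\sum_{j=0}^{x_{1}}\phi (j,x_{2})\quad (x\in\Lambda),\qquad
Q(\phi )=\frac{1}{|\Lambda |}\sum_{x\in \Lambda }\Big(\frac{S\phi (x)}{4r}\Big)^{2}.
\]
If $\phi$ vanishes outside $\HH$, then $\phi (j,x_{2})$ is the sum of the
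$x_2$ vertical increments between $(j,0)$ and $(j,x_2)$. So $S\phi (x)$ is a
sum of increments along at most $(4r)^{2}$ distinct edges, and
$|S\phi (x)|\leq 4r\Vert \nabla \phi \Vert$. By Lemma \ref{subg} and the
convexity of the exponential,
\begin{equation}
\E_{U}e^{c_{-}Q/4}\leq \sqrt{2}\qquad \text{for every finite }U\subset \HH.
\label{Qmom}
\end{equation}

The energy estimate is deterministic. In its proof, the exchange gains a
gradient term by convexity, and this gain absorbs the error from the cutoff,
as in Caccioppoli's inequality.

\begin{lemma}
\label{energy} There are a constant $C_{1}=C_1(c_-,c_+)>0$ and a function
$\chi :\Z^{2}\to [0,1]$, equal to $1$ on $R_{r}$ and to $0$ on
$\HH\setminus B_{r}$, such that the following holds. If $\phi ,\psi$ have
finite support in $\HH$ and $w=\psi -\phi$, then
\[
H(\phi +\chi w)+H(\psi -\chi w)\leq H(\phi )+H(\psi )+C_{1}\big(Q(\phi )+Q(\psi )\big).
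\]
\end{lemma}

\begin{proof}
Let $h(s)=3s^{2}-2s^{3}$, and set
\[
s(x)=\Big(1-\frac{\operatorname{dist}_{\infty }(x,R_{r})}{r}\Big)_{+},\quad
\theta =\frac{\pi }{2}h(s),\quad \chi =\sin ^{2}\theta ,\quad
\sigma =\sin \theta \cos \theta .
\]
Then $\chi =1$ on $R_{r}$, and $s,\theta,\chi,\sigma$ vanish on
$\HH\setminus B_{r}$. Put $m=\min (s,1-s)$. Since $h(1-s)=1-h(s)$, we have
$\sigma =\frac{1}{2}\sin (\pi h(m))\geq h(m)\geq m^{2}$. Also,
$|h'(s)|\leq 6\min (s,1-s)$ on $[0,1]$, and $s$ changes by at most $1/r$ along
an edge. Hence for every vertex $x$ and every neighbor $y$ of $x$,
\begin{equation}
(\theta (y)-\theta (x))^{2}\leq \frac{C}{r^{2}}\Big(m(x)+\frac{1}{r}\Big)^{2}
\leq C\Big(\frac{\sigma (x)}{r^{2}}+\frac{1}{r^{4}}\Big).  \label{cutoff}
\end{equation}

Let $\Delta =H(\phi +\chi w)+H(\psi -\chi w)-H(\phi )-H(\psi )$. On an edge
$e=(x,y)$, write $a=\nabla \phi(e)$, $p=\nabla (\chi w)(e)$ and
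$q=\nabla ((1-\chi )w)(e)$. The contribution of $e$ to $\Delta$ is
\[
V(a+p)+V(a+q)-V(a)-V(a+p+q)=-\alpha _{e}\,pq,
\]
where $\alpha _{e}=\int_{0}^{1}\!\int_{0}^{1}V''(a+up+vq)\,du\,dv\in [c_{-},c_{+}]$.
We have $\chi (1-\chi )=\sigma ^{2}$ and
\[
\chi (x)(1-\chi (y))+\chi (y)(1-\chi (x))=2\sigma (x)\sigma (y)+\sin ^{2}(\theta (y)-\theta (x)),
\]
so expanding the product $pq$ gives the identity
\[
pq=\big(\nabla (\sigma w)(e)\big)^{2}-\sin ^{2}(\theta (y)-\theta (x))\,w(x)w(y).
\]
The last term vanishes unless $x,y\in\HH$ and one of them is in $B_r$, in which
case both are in $\Lambda$. We use $2|w(x)w(y)|\leq w(x)^{2}+w(y)^{2}$, apply
\eqref{cutoff} at each endpoint, and sum over $e$ to obtain
\begin{equation}
\Delta \leq -c_{-}\Vert \nabla (\sigma w)\Vert ^{2}
+\frac{C}{r^{2}}\sum_{\Lambda }\sigma w^{2}+\frac{C}{r^{4}}\sum_{\Lambda }w^{2}.
\label{Delta}
\end{equation}

Let $W=Sw$ and $\Vert W\Vert ^{2}=\sum_{\Lambda }W^{2}$. On $\Lambda$ we have
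$w(x)=W(x)-W(x-e_{1})$, with the convention $W(-1,x_2)=0$. Thus
$\sum_{\Lambda }w^{2}\leq 4\Vert W\Vert ^{2}$. Moreover, $\sigma w$ is
supported in $B_{r}$, so summation by parts along the rows gives
\[
\sum_{\Lambda }\sigma w^{2}
=\sum_{x\in \Lambda }\big((\sigma w)(x)-(\sigma w)(x+e_{1})\big)W(x)
\leq \Vert \nabla (\sigma w)\Vert \,\Vert W\Vert .
\]
Insert both bounds in \eqref{Delta} and maximize over the value of
$\Vert \nabla (\sigma w)\Vert$. The result is
\[
\Delta \leq Cr^{-4}\Vert W\Vert ^{2}\leq CQ(w)\leq 2C\big(Q(\phi )+Q(\psi )\big),
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{plant}]
Write
\[
\mathcal{A}=\{\phi \in \Omega _{U}:\max_{\Z^2} \phi \leq t\},\qquad
\mathcal{A}'=\{\psi \in \Omega _{U'}:\max_{R_{r}}\psi >t\},
\]
and $\mathcal{E}=\mathcal{E}_{t}(B_{r})$. For $\phi\in\Omega_U$ and
$\psi\in\Omega_{U'}$, the function $\chi (\psi-\phi)$ is supported in
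$B_{r}\subset U\cap U'$. Hence
\[
\tilde{\phi}=\phi +\chi (\psi -\phi )\in \Omega _{U},\qquad
\tilde{\psi}=\psi -\chi (\psi -\phi )\in \Omega _{U'}.
\]
Since $\tilde{\phi}$ equals $\psi$ on $R_{r}$ and $\phi$ outside $B_{r}$, we
have $\tilde{\phi}\in \mathcal{E}$ whenever $\phi \in \mathcal{A}$ and
$\psi \in \mathcal{A}'$. By Lemma \ref{energy}, the functions
\[
f_{1}=1_{\mathcal{A}}\,e^{-H-C_{1}Q},\quad f_{2}=1_{\mathcal{A}'}\,e^{-H-C_{1}Q},\quad
f_{3}=1_{\mathcal{E}}\,e^{-H},\quad f_{4}=e^{-H}
\]
therefore satisfy
$f_{1}(\phi )f_{2}(\psi )\leq f_{3}(\tilde{\phi})f_{4}(\tilde{\psi})$. Here
$f_1,f_3$ are defined on $\Omega_U$ and $f_2,f_4$ on $\Omega_{U'}$.

Fix the values of $\phi$ and $\psi$ outside $B_{r}$, which the exchange does
not alter, and apply Lemma \ref{four} on $\R^{B_{r}}$ with
$\lambda =\chi|_{B_r}$. Then integrate over the fixed values and divide by the
normalizing constants of $\PP_U$ and $\PP_{U'}$. This gives
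\begin{equation}
\E_{U}\big[1_{\mathcal{A}}e^{-C_{1}Q}\big]\;\E_{U'}\big[1_{\mathcal{A}'}e^{-C_{1}Q}\big]
\leq \PP_{U}(\mathcal{E}).  \label{swap}
\end{equation}
Finally, define $\gamma \in (0,1)$ by $\gamma C_{1}=(1-\gamma )c_{-}/4$. By
H\"older's inequality and \eqref{Qmom},
\[
\PP_{U}(\mathcal{A})\leq
\E_{U}\big[1_{\mathcal{A}}e^{-C_{1}Q}\big]^{\gamma }\,\E_{U}\big[e^{c_{-}Q/4}\big]^{1-\gamma }
\leq \sqrt{2}\;\E_{U}\big[1_{\mathcal{A}}e^{-C_{1}Q}\big]^{\gamma },
\]
and the same holds for $\PP_{U'}(\mathcal{A}')$. Multiplying the two bounds
and using \eqref{swap}, we get
$\PP_{U}(\mathcal{A})\,\PP_{U'}(\mathcal{A}')\leq 2\,\PP_{U}(\mathcal{E})^{\gamma }$.
\end{proof}

\begin{thebibliography}{BDeZ11}

\bibitem[BW20]{BW} D.~Belius and W.~Wu.
Maximum of the Ginzburg-Landau fields.
\emph{Ann. Probab.} 48 (2020), 2647--2679.

\bibitem[BoL00]{BoL} S.~G. Bobkov and M.~Ledoux.
From Brunn-Minkowski to Brascamp-Lieb and to logarithmic Sobolev inequalities.
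\emph{Geom. Funct. Anal.} 10 (2000), 1028--1052.

\bibitem[BDeZ11]{BDeZ} E.~Bolthausen, J.-D. Deuschel and O.~Zeitouni.
Recursions and tightness for the maximum of the discrete, two dimensional
Gaussian free field.
\emph{Electron. Commun. Probab.} 16 (2011), 114--119.

\bibitem[BDZ16]{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni.
Convergence in law of the maximum of the two-dimensional discrete Gaussian
free field.
\emph{Comm. Pure Appl. Math.} 69 (2016), 62--123.

\bibitem[BZ12]{BZ} M.~Bramson and O.~Zeitouni.
Tightness of the recentered maximum of the two-dimensional discrete Gaussian
free field.
\emph{Comm. Pure Appl. Math.} 65 (2012), 1--20.

\bibitem[BL76]{BL} H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems,
including inequalities for log concave functions, and with an application to
the diffusion equation.
\emph{J. Funct. Anal.} 22 (1976), 366--389.

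\bibitem[CM17]{CM} D.~Cordero-Erausquin and B.~Maurey.
Some extensions of the Pr\'ekopa-Leindler inequality using Borell's stochastic
approach.
\emph{Studia Math.} 238 (2017); arXiv:1512.05131.

\bibitem[DH91]{DH} F.~M. Dekking and B.~Host.
Limit distributions for minimal displacement of branching random walks.
\emph{Probab. Theory Related Fields} 90 (1991), 403--426.

\bibitem[HKS21]{HKS} D.~Halikias, B.~Klartag and B.~A. Slomka.
Discrete variants of Brunn-Minkowski type inequalities.
\emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021); arXiv:1911.04392.

\bibitem[La91]{La} G.~F. Lawler.
\emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem[MMR25]{MMR} M.~Madiman, J.~Melbourne and C.~Roberto.
Four function theorems through optimal transport and entropic analogs.
arXiv:2512.19003.

\bibitem[Ma91]{Ma} B.~Maurey.
Some deviation inequalities.
\emph{Geom. Funct. Anal.} 1 (1991), 188--197.

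\bibitem[Mi11]{Mi} J.~Miller.
Fluctuations for the Ginzburg-Landau $\nabla\phi$ interface model on a bounded
domain.
\emph{Comm. Math. Phys.} 308 (2011), 591--639.

\bibitem[SWZ24]{SWZ} F.~Schweiger, W.~Wu and O.~Zeitouni.
Tightness of the maximum of Ginzburg-Landau fields.
arXiv:2403.11500.

\bibitem[Sh05]{Sh} S.~Sheffield.
Random surfaces. \emph{Ast\'erisque} 304 (2005).

\bibitem[WZ19]{WZ} W.~Wu and O.~Zeitouni.
Subsequential tightness of the maximum of two dimensional Ginzburg-Landau
fields.
\emph{Electron. Commun. Probab.} 24 (2019), 1--12; arXiv:1802.09601.

\end{thebibliography}

\end{document}
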